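# Charmed meson production to all orders in multiple scattering in a linear dipole transverse momentum representation

Claude

*Autonomous unpublished manuscript*

## Abstract

The $D$-meson spectrum in the color dipole approach is usually obtained either from a single-scattering kernel convoluted with the dipole transverse momentum distribution (TMD), or by numerical integration of a nonlinear multiple-scattering formula. We show that, for Gaussian targets with a fixed elementary dipole cross section and an arbitrary thickness profile, the all-order spectrum at $N_c=3$ is exactly linear in the dipole TMD. The kernel does not depend on the profile. For a quadratic elementary cross section we derive it in closed form, as an algebraic function plus an incomplete elliptic integral, for every quark mass and momentum. This case covers the Golec-Biernat–Wüsthoff distribution, the Tsallis distribution and every other superposition of Gaussians. Hard scatterings are added through a convergent series. For the Golec-Biernat–Wüsthoff target, the first power correction at large $p_T$ is 2.7 times the one given by the kernel used previously.

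## I. Introduction

Charmed mesons produced at forward rapidity at the LHC probe gluons with momentum fractions near $10^{-5}$. There the saturation scale $Q_s$ is comparable to the charm mass, so the produced quarks can scatter several times in the target. Neither collinear factorization nor $k_T$-factorization [1] includes this effect in its hard factor.

The color dipole approach [2] relates heavy quark production to the dipole cross section measured in deep inelastic scattering (DIS). Goncalves et al. [3] wrote the spectrum as a convolution of the dipole TMD with an algebraic kernel. Sampaio dos Santos, Gil da Silveira and Machado [4] compared this formula with ALICE and LHCb data for the Golec-Biernat–Wüsthoff (GBW) [5], Moriggi–Peccini–Machado (MPM) [6] and Weizsäcker–Williams distributions. They also gave an analytic spectrum at first order in $Q_s^2$. In these calculations the TMD is saturated, but the kernel describes a single gluon exchange.

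The spectrum with multiple scattering was derived by Tuchin [7], Blaizot, Gelis and Venugopalan [8], and Nikolaev and Schäfer [9]. It contains a three-point Wilson line correlator and is nonlinear in the TMD at fixed impact parameter. This is known as the breaking of linear $k_T$-factorization. Fujii, Gelis and Venugopalan [10] quantified the breaking numerically, including finite-$N_c$ effects. Current $D$-meson phenomenology evaluates the nonlinear formula numerically at large $N_c$, for each target profile [11–13]. Finite-$N_c$ effects in pair production have recently been studied in Ref. [14].

In this work we show that multiple scattering can be moved entirely into the kernel. One linear formula then holds, at finite $N_c$, for all targets that differ only in their thickness profile. Our main result is the closed form of this kernel for a quadratic elementary cross section. The quadratic form has long been used to make multiple-scattering integrals Gaussian [15], and for the $p_T$-integrated cross section it reduces the three-body formula of Ref. [2] to a rescaled dipole. To our knowledge, neither the linear representation of the differential spectrum nor its kernel has been given before.

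Section II contains the formalism and the derivations. Section III applies them to the GBW and MPM distributions and compares with the single-exchange kernels. Section IV gives the conclusions and the limits of the result.

## II. Theoretical formalism

A collinear gluon splits into a quark of mass $m$, light-cone fraction $\alpha\in(0,1)$ and transverse momentum $\mathbf p$, and an unobserved antiquark. With $\bar\alpha=1-\alpha$ and $A=\alpha^2+\bar\alpha^2$, the spin-summed wave function can be written as a real three-component vector,

$$
\Psi(\mathbf p)=\frac{(\sqrt A\,\mathbf p,\;m)}{p^2+m^2}=\int d^2r\,e^{-i\mathbf p\cdot\mathbf r}\,\psi(\mathbf r).\tag{1}
$$

The components of $\psi$ are proportional to $K_1(mr)$ and $K_0(mr)$, so they are integrable and decay exponentially.

The dipole cross section defines the TMD:

$$
\sigma(r)=\int d^2\kappa\,\phi(\kappa)\,[1-J_0(\kappa r)],\qquad \phi=\frac{4\pi}{3}\frac{\mathcal T_{\rm dip}}{\kappa^4},\tag{2}
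$$

where $\mathcal T_{\rm dip}$ is normalized as in Ref. [4]. The target momentum fraction $x_2$ is fixed at given $(\alpha,p)$ and is not displayed. A linear representation of the spectrum has the form

$$
\frac{d\sigma}{d\alpha\,d^2p}=\frac{\alpha_s}{8\pi^2}\int d^2\kappa\,\phi(\kappa)\,K(p,\kappa).\tag{3}
$$

The meson spectrum follows from the projectile gluon density $F_g$ and the fragmentation function $D$ [3,4]:

$$
\frac{d\sigma_{pp\to DX}}{dY\,d^2P_T}=\int\frac{dz}{z^2}\,D(z)\int d\alpha\,F_g(x_1)\,\frac{d\sigma}{d\alpha\,d^2p}\bigg|_{p=P_T/z}.\tag{4}
$$

Let $\eta=C_A/2C_F$, which equals $9/8$ for three colors, and let $\langle\cdot\rangle$ denote an azimuthal average. A single gluon exchange gives [9]

$$
K_{\rm single}=\Big\langle\eta|\Psi(\mathbf p)-\Psi(\mathbf p-\alpha\boldsymbol\kappa)|^2+\eta|\Psi(\mathbf p-\alpha\boldsymbol\kappa)-\Psi(\mathbf p-\boldsymbol\kappa)|^2-(\eta-1)|\Psi(\mathbf p)-\Psi(\mathbf p-\boldsymbol\kappa)|^2\Big\rangle.\tag{5}
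$$

The kernel of Refs. [3,4] is Eq. (5) with $\mathbf p\to\mathbf p+\alpha\boldsymbol\kappa$ inside the average, as one sees by expanding the squares. Its argument is therefore the relative momentum of the pair. Below, $\mathbf p$ is the momentum of the quark itself.

We describe the target in the standard way, by locally uniform Gaussian color sources [16]. A region of thickness $T$ has the dipole $S$-matrix $e^{-T\gamma(r)}$, with

$$
\gamma(r)=\gamma_0r^2+\int d^2\ell\,w(\ell)\,[1-J_0(\ell r)].\tag{6}
$$

Here $\gamma_0\ge0$, $w\ge0$ and $\int d^2\ell\,w\min(1,\ell^2)<\infty$. Let $\nu(dT)$ be the event-averaged transverse area with thickness in $dT$. This measure contains the nuclear geometry, the centrality selection and any hot spots. We require only $\int\nu(dT)\min(1,T)<\infty$. Then

$$
\sigma(r)=\Sigma(\gamma(r)),\qquad \Sigma(\xi)=2\int\nu(dT)\,(1-e^{-T\xi}).\tag{7}
$$

By Schoenberg's theorem [17], $e^{-T\gamma}$ is the Fourier transform of a probability measure, so Eq. (2) holds with $\phi\ge0$.

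Our starting point is the all-order spectrum of Ref. [9], Eqs. (17)–(19). In the present notation it reads

$$
\frac{d\sigma}{d\alpha\,d^2p}=\frac{\alpha_s}{8\pi^2}\int d^2r\,d^2r'\,e^{-i\mathbf p\cdot(\mathbf r-\mathbf r')}\,\psi(\mathbf r)\!\cdot\!\psi^*(\mathbf r')\Big[\Sigma(\gamma_3(\mathbf r,\mathbf r'))+\Sigma(\gamma_3(\mathbf r',\mathbf r))-\Sigma(\gamma(s))-\Sigma(2\eta\gamma(\alpha s))\Big],\tag{8}
$$

where $s=|\mathbf r-\mathbf r'|$ and

$$
\gamma_3(\mathbf r,\mathbf r')=\eta\gamma(\alpha r')+\eta\gamma(|\mathbf r-\alpha\mathbf r'|)-(\eta-1)\gamma(r).
$$

The four terms are the two interferences, the scattering of the quark, and the scattering of the parent gluon.

**Result 1 (linear representation).** *Let $\gamma$ be strictly increasing and unbounded. Define effective dipole sizes by $\gamma(\rho_3)=\gamma_3(\mathbf r,\mathbf r')$ and $\gamma(\rho_8)=2\eta\gamma(\alpha s)$. For every profile $\nu$, the all-order spectrum (8) equals Eq. (3) with the bounded, continuous kernel*

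$$
K_\gamma=\int d^2r\,d^2r'\,e^{-i\mathbf p\cdot(\mathbf r-\mathbf r')}\,\psi(\mathbf r)\!\cdot\!\psi^*(\mathbf r')\Big[J_0(\kappa s)+J_0(\kappa\rho_8)-J_0(\kappa\rho_3(\mathbf r,\mathbf r'))-J_0(\kappa\rho_3(\mathbf r',\mathbf r))\Big].\tag{9}
$$

*The kernel depends neither on $\nu$ nor on the normalization of $\gamma$.*

*Derivation.* Equation (6) expresses $\gamma$ as a squared norm,

$$
\gamma(r)=\gamma_0r^2+\tfrac12\int d^2\ell\,w\,|1-e^{i\boldsymbol\ell\cdot\mathbf r}|^2 .
$$

The triangle inequality gives $\gamma(r)\le2\gamma(\alpha r')+2\gamma(|\mathbf r-\alpha\mathbf r'|)$. Since $1\le\eta<2$, it follows that $\gamma_3\ge0$. The function $\gamma$ maps $[0,\infty)$ continuously and bijectively onto itself, so $\rho_3$ and $\rho_8$ exist and are unique. They do not change when $\gamma$ is multiplied by a constant.

By Eq. (7), the bracket in Eq. (8) equals

$$
\sigma(\rho_3(\mathbf r,\mathbf r'))+\sigma(\rho_3(\mathbf r',\mathbf r))-\sigma(s)-\sigma(\rho_8).
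$$

Inserting Eq. (2), the constant terms cancel and Eq. (9) results. To justify the change in the order of integration, note that each of the four $\kappa$ integrals has a non-negative integrand. Each is bounded by a constant times $1+r^2+r'^2$, because $\Sigma$ is concave and $\gamma(r)\le{\rm const}\,(1+r^2)$. This bound is integrable against $|\psi(\mathbf r)||\psi(\mathbf r')|$. Finally, $|J_0|\le1$ makes $K_\gamma$ bounded and continuous. ∎

Result 1 applies to the power laws $\gamma\propto r^{2a}$ with $0<a\le1$. It also applies to the Coulomb-tailed choice $w\propto1/[\ell^2(\ell^2+\Lambda^2)]$. In each case the profile enters the spectrum only through the TMD that DIS on the same target measures.

We now evaluate the kernel for $\gamma=r^2/4$, writing $T=Q^2$. Define

$$
\beta=2\eta\alpha^2,\qquad c=\eta\alpha,\qquad \Delta=\beta-c^2>0.\tag{10}
$$

Then $\rho_3^2=r^2-2c\,\mathbf r\cdot\mathbf r'+\beta r'^2$ and $\rho_8^2=\beta s^2$.

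Let $\mathbf k$ and $\mathbf h$ be independent, centered, isotropic Gaussian vectors with $\mathbb E\,k^2=Q^2$ and $\mathbb E\,h^2=\Delta Q^2$, and put $\mathbf k'=c\mathbf k+\mathbf h$. Then $\mathbb E\,e^{i\mathbf k\cdot\mathbf r-i\mathbf k'\cdot\mathbf r'}=e^{-Q^2\rho_3^2/4}$, and Eq. (8) becomes

$$
\frac{d\sigma}{d\alpha\,d^2p}=\frac{\alpha_s}{4\pi^2}\int\nu(dQ^2)\,F(\mathbf p,\mathbf p;Q^2),\qquad F(\mathbf p_1,\mathbf p_2;Q^2)=\mathbb E\,|\Psi(\mathbf p_1-\mathbf k)-\Psi(\mathbf p_2-\mathbf k')|^2.\tag{11}
$$

We keep two independent momenta because they are needed for hard scatterings below.

**Result 2 (closed form).** *For all $m>0$, $\alpha$, $\mathbf p_1$, $\mathbf p_2$ and $Q^2>0$,*

$$
F=\int_0^\infty\frac{d\kappa^2}{Q^2}\,e^{-\kappa^2/Q^2}K_{\rm G},\qquad K_{\rm G}=H(p_1,\kappa^2)+H(p_2,\beta\kappa^2)-2I,\tag{12}
$$

*where*

$$
H(p,\lambda)=\frac{A}{R}+\frac{(1-A)\,m^2(p^2+\lambda+m^2)}{R^3},\qquad R(p,\lambda)=\sqrt{(p^2-\lambda-m^2)^2+4m^2p^2},\tag{13}
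$$

$$
\boxed{\,I=\frac{\Psi(\mathbf q_1)\cdot\Psi(\mathbf q_2)}{1+\beta t_*}+m^2\int_0^{t_*}dt\;\frac{(1-Ac+t\Delta)\,U-2A\,(\mathbf p_2-c\mathbf p_1)\cdot\mathbf v}{(U^2+4m^2v^2)^{3/2}}\,}\tag{14}
$$

*and*

$$
\begin{aligned}
\mathbf v&=(1+\beta t)\,\mathbf p_1-ct\,\mathbf p_2,\\
U&=(1+\beta t)(p_1^2-m^2)-2ct\,\mathbf p_1\!\cdot\mathbf p_2+tp_2^2+(m^2t-\kappa^2)(1+t\Delta),\\
t_*&=\frac{2\kappa^2}{m^2+p_2^2-\beta\kappa^2+R(p_2,\beta\kappa^2)},\qquad
\mathbf q_2=\frac{\mathbf p_2}{1+\beta t_*},\qquad \mathbf q_1=\mathbf p_1-ct_*\mathbf q_2 .
\end{aligned}\tag{15}
$$

*At $\mathbf p_1=\mathbf p_2=\mathbf p$, $K_{\rm G}$ is the kernel (9) for quadratic $\gamma$.*

*Derivation.* Let $\mathbf u=\mathbf q-\boldsymbol\ell$ and $d=u^2+m^2$, and average over the direction of $\boldsymbol\ell$ at fixed $\ell^2=\lambda$. With $R=R(q,\lambda)$,

$$
\Big\langle\frac1d\Big\rangle=\frac1R,\qquad
\Big\langle\frac1{d^2}\Big\rangle=\frac{q^2+\lambda+m^2}{R^3},\qquad
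\Big\langle\frac{\mathbf u}d\Big\rangle=\frac{\mathbf q}{2q^2}\Big(1+\frac{q^2-\lambda-m^2}{R}\Big).\tag{16}
$$

The last formula follows from $2\mathbf q\cdot\mathbf u=d+q^2-\lambda-m^2$, and is read as zero at $q=0$. The first two terms of Eq. (9) are azimuthal averages of $|\Psi|^2=A/d+(1-A)m^2/d^2$. They give the two functions $H$.

For the interference, put $y=\kappa^2$ and define

$$
I(y)=\int d^2r\,d^2r'\,e^{-i\mathbf p_1\cdot\mathbf r+i\mathbf p_2\cdot\mathbf r'}\,\psi(\mathbf r)\!\cdot\!\psi^*(\mathbf r')\,J_0(\sqrt y\,\rho_3).
$$

This function is bounded and continuous. It is real, because $\psi(-\mathbf r)=\psi^*(\mathbf r)$, so the two interference terms of Eq. (9) are equal. Using $\int_0^\infty dy\,e^{-y/Q^2}J_0(\sqrt y\rho)=Q^2e^{-Q^2\rho^2/4}$ and integrating by parts,

$$
M\equiv\mathbb E\,\Psi(\mathbf p_1-\mathbf k)\cdot\Psi(\mathbf p_2-\mathbf k')=\int_0^\infty\frac{dy}{Q^2}e^{-y/Q^2}I(y)=\int_0^\infty\frac{dy}{Q^4}e^{-y/Q^2}\int_0^ydy'\,I(y').\tag{17}
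$$

We now compute $M$ in a second way. Write the denominator of $\Psi(\mathbf p_2-\mathbf k')$ as $Q^{-2}\int_0^\infty dt\,e^{-t[(\mathbf p_2-\mathbf k')^2+m^2]/Q^2}$ and perform the Gaussian average over $\mathbf h$. With $\mathbf u=\mathbf p_1-\mathbf k$,

$$
M=\int_0^\infty\frac{dt}{Q^2(1+t\Delta)}\int\frac{d^2k}{\pi Q^2}\,e^{-y/Q^2}\,G,\qquad
G=\frac1{u^2+m^2}\Big[m^2+\frac{A\,\mathbf u\cdot(\mathbf p_2-c\mathbf k)}{1+t\Delta}\Big].\tag{18}
$$

Here $y$ stands for the exponent, in which we complete the square:

$$
y=k^2+m^2t+\frac{t(\mathbf p_2-c\mathbf k)^2}{1+t\Delta}=y_0(t)+\frac{1+\beta t}{1+t\Delta}(\mathbf k-\mathbf k_t)^2,
$$

$$
y_0(t)=m^2t+\frac{tp_2^2}{1+\beta t},\qquad \mathbf k_t=\frac{ct\,\mathbf p_2}{1+\beta t}.
$$

The function $y_0$ increases from $0$ to $\infty$, and $t_*$ in Eq. (15) solves $y_0(t_*)=y$. Taking $y$ as the radial variable around $\mathbf k_t$ gives

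$$
M=\int_0^\infty\frac{dy}{Q^4}e^{-y/Q^2}\,\Phi(y),\qquad \Phi(y)=\int_0^{t_*}dt\,\frac{\langle G\rangle}{1+\beta t}.\tag{19}
$$

The average is over the circle with center $\mathbf k_t$ and squared radius $\lambda=(y-y_0)(1+t\Delta)/(1+\beta t)$.

Since $G$ is bounded and $t_*\le y/m^2$, all these integrals converge absolutely and $\Phi=O(y)$. Equations (17) and (19) hold for every $Q^2$. Uniqueness of the Laplace transform therefore gives $I=\Phi'$.

On the circle, Eq. (16) applies with $\mathbf q=\mathbf p_1-\mathbf k_t=\mathbf v/(1+\beta t)$. Direct substitution gives

$$
(1+\beta t)(q^2-\lambda-m^2)=U,\qquad (1+\beta t)R=\sqrt{\mathcal P},\qquad \mathcal P\equiv U^2+4m^2v^2 .
$$

Using $\mathbf p_2-c\mathbf k=c\mathbf u+(\mathbf p_2-c\mathbf p_1)$, we find

$$
\frac{\langle G\rangle}{1+\beta t}=\frac{m^2}{\sqrt{\mathcal P}}+\frac{A}{1+t\Delta}\left[\frac{c}{1+\beta t}-\frac{cm^2}{\sqrt{\mathcal P}}+\frac{(\mathbf p_2-c\mathbf p_1)\cdot\mathbf v}{2v^2}\Big(1+\frac U{\sqrt{\mathcal P}}\Big)\right].\tag{20}
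$$

The variable $y$ enters only through $U$, with $\partial_yU=-(1+t\Delta)$. Hence

$$
\partial_y\frac1{\sqrt{\mathcal P}}=\frac{(1+t\Delta)\,U}{\mathcal P^{3/2}},\qquad
\partial_y\frac U{\sqrt{\mathcal P}}=-\frac{4m^2v^2(1+t\Delta)}{\mathcal P^{3/2}} .
$$

Differentiating Eq. (20) with these formulas produces the integrand of Eq. (14).

The upper limit in Eq. (19) also contributes. At $t=t_*$ the circle shrinks to a point, where $G=(m^2+A\,\mathbf q_1\cdot\mathbf q_2)/(q_1^2+m^2)$. Multiplying by $dt_*/dy=1/(m^2+q_2^2)$ and by $1/(1+\beta t_*)$ gives the first term of Eq. (14). ∎

The integrand in Eq. (14) is smooth and contains no oscillating factors, since $R\ge m^2$ implies $\mathcal P\ge m^4(1+\beta t)^2$. The polynomial $\mathcal P$ is quartic in $t$ and the numerator is cubic. The differential has poles only at the branch points and thus has no residues. It therefore reduces to algebraic terms and incomplete elliptic integrals of the first and second kinds.

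The same function $F$ also gives the spectrum when $\gamma$ has a perturbative tail. We follow Molière's idea of expanding around the Gaussian part [18]. Assume $w_0=\int d^2\ell\,w<\infty$ and define

$$
\mathcal Lf=\int d^2\ell\,w(\ell)\Big[\eta f(\mathbf p_1,\mathbf p_2-\alpha\boldsymbol\ell)+\eta f(\mathbf p_1-\boldsymbol\ell,\mathbf p_2-\alpha\boldsymbol\ell)-(\eta-1)f(\mathbf p_1-\boldsymbol\ell,\mathbf p_2)-(\eta+1)f(\mathbf p_1,\mathbf p_2)\Big].
$$

Acting on $e^{-i\mathbf p_1\cdot\mathbf r+i\mathbf p_2\cdot\mathbf r'}$, the operator $\mathcal L$ multiplies it by minus the $w$-dependent part of $\gamma_3$. Setting $\mathbf r'=0$ or $\mathbf r=0$ gives the corresponding parts of the quark and gluon exponents. Equation (8) is therefore

$$
\frac{d\sigma}{d\alpha\,d^2p}=\frac{\alpha_s}{4\pi^2}\int\nu(dT)\sum_{n=0}^\infty\frac{T^n}{n!}\,\mathcal L^nF(\mathbf p_1,\mathbf p_2;4\gamma_0T)\Big|_{\mathbf p_1=\mathbf p_2=\mathbf p}.\tag{21}
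$$

The norm of $\mathcal L$ on bounded functions is at most $4\eta w_0$. Also $F\le1/m^2$, because

$$
|\Psi(\mathbf a)-\Psi(\mathbf b)|^2\le\frac{(\mathbf a-\mathbf b)^2}{(a^2+m^2)(b^2+m^2)}\le\frac1{m^2}.
$$

The $n$th term of the sum is thus bounded by $(4\eta Tw_0)^n/(n!\,m^2)$, and the series converges at every thickness. For $\gamma_0=0$, its first nonzero term reproduces Eq. (5).

## III. Results and discussions

For quadratic $\gamma$, the TMD is

$$
\phi(\kappa)=2\int\nu(dQ^2)\,\frac{e^{-\kappa^2/Q^2}}{\pi Q^2}.
$$

By Bernstein's theorem [17], every integrable TMD that is completely monotone in $\kappa^2$ has this form. The GBW model corresponds to an area $\sigma_0/2$ with $Q^2=Q_s^2$.

The MPM distribution with constant exponent $\delta n>-1$ is also of this type. With $\tau=\kappa^2/Q_s^2$,

$$
\frac{1+\delta n}{(1+\tau)^{2+\delta n}}=\int_0^\infty d\xi\,\frac{\xi^{\delta n}e^{-\xi}}{\Gamma(1+\delta n)}\;\xi e^{-\xi\tau}.
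$$

This is the familiar representation of a Tsallis distribution by scale fluctuations [19]. For these two targets the all-order spectrum is

$$
\frac{d\sigma}{d\alpha\,d^2p}=\frac{\alpha_s\sigma_0}{8\pi^2}\int_0^\infty d\tau\,f(\tau)\,K_{\rm G}\big|_{\kappa^2=\tau Q_s^2},\qquad
f_{\rm GBW}=e^{-\tau},\quad f_{\rm MPM}=\frac{1+\delta n}{(1+\tau)^{2+\delta n}}.\tag{22}
$$

Equations (4) and (22) hold at any $Q_s/m$ and any $p$. The kernel contains no target parameter, so the same function serves for protons and nuclei at all $x_2$. A primordial gluon momentum, if included by convolution as in Refs. [3,13], preserves the linear form. If the power tail of a TMD is attributed to single hard scatterings instead of scale fluctuations, Eq. (9) or Eq. (21) should be used.

The closed form has two elementary limits. For $\alpha\to0$ one has $\beta=c=\Delta=0$, and the integral in Eq. (14) gives $I=\Psi(\mathbf p)\cdot\langle\Psi(\mathbf p-\boldsymbol\kappa)\rangle$. This is the photoproduction kernel, as found for slow quarks in Ref. [9]. For $m\to0$ with $\kappa^2\max(1,\beta)<p^2$, the function $U$ stays positive and the integral term vanishes. Then

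$$
K_{\rm G}\to A\left[\frac1{p^2-\kappa^2}+\frac1{p^2-\beta\kappa^2}-\frac2{p^2-c\kappa^2}\right].\tag{23}
$$

To compare the kernels, we expand the GBW spectrum in $Q_s^2$. Consider any Gaussian pair with $\mathbb E\,k^2=b_1Q_s^2$, $\mathbb E\,k'^2=b_2Q_s^2$ and $\mathbb E\,\mathbf k\cdot\mathbf k'=cQ_s^2$. All derivatives of $\Psi$ are bounded, so Taylor expansion of Eq. (11) gives

$$
F=\frac{Q_s^2}{2}(b_1+b_2-2c)|\nabla\Psi|^2+\frac{Q_s^4}{16}\Big[n_1|\nabla^2\Psi|^2+4n_2\,\nabla\Psi\!\cdot\!\nabla\nabla^2\Psi+2n_3|\nabla\nabla\Psi|^2\Big]+O(Q_s^6),\tag{24}
$$

where

$$
n_1=(b_1-b_2)^2,\qquad n_2=b_1^2+b_2^2-c(b_1+b_2),\qquad n_3=b_1^2+b_2^2-2c^2 .
$$

With $x=p^2$, $\mu=m^2$ and $m_T^2=x+\mu$, the derivatives are

$$
\begin{aligned}
m_T^8\,|\nabla\Psi|^2&=2A(x^2+\mu^2)+4x\mu,\\
m_T^{12}\,|\nabla^2\Psi|^2&=16\mu\,[4A\mu x+(x-\mu)^2],\\
m_T^{12}\,\nabla\Psi\!\cdot\!\nabla\nabla^2\Psi&=16\mu\,[2x(x-2\mu)-A(3x^2-2x\mu+\mu^2)],\\
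m_T^{12}\,|\nabla\nabla\Psi|^2&=8\,[2Ax(x^2+3\mu^2)+\mu(5x^2-2x\mu+\mu^2)].
\end{aligned}
$$

This expansion does not use Eq. (14), so it provides an independent check. Expanding Eq. (14) reproduces the order $Q_s^2$ at all $p$ and the order $Q_s^4$ at $p=0$. Equation (23) reproduces the order $Q_s^4$ at $m=0$.

As in the analytic approximation of Ref. [4], take $D(z)=B\,\delta(z-\langle z\rangle)$, with $B$ the fragmentation fraction, and integrate $\alpha$ over $[0,1]$ at fixed $x_{1,2}$. Setting $(b_1,b_2,c)=(1,\tfrac94\alpha^2,\tfrac98\alpha)$, we obtain, with $p=P_T/\langle z\rangle$,

$$
\frac{d\sigma_{pp\to DX}}{dY\,d^2P_T}=\frac{B\alpha_s\sigma_0F_g}{8\pi^2\langle z\rangle^2}\left[Q_s^2\,\frac{53p^4+150m^2p^2+53m^4}{120\,m_T^8}+Q_s^4\,\frac{5695p^6+19170m^2p^4-16827m^4p^2-2402m^6}{3360\,m_T^{12}}+O(Q_s^6)\right].\tag{25}
$$

The first term is the order retained in Ref. [4]. The exact $\alpha$ integration gives the ratio $150/53$ where $25/9$ is quoted there. The second term depletes the spectrum below $p\simeq0.91\,m$ and enhances it above. At $p=0$ its size relative to the first term is $-1.62\,Q_s^2/m^2$. For charm with $Q_s^2\sim1\ {\rm GeV}^2$, the truncated expansion is therefore unreliable at low $P_T$, and Eq. (22) is needed.

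Equation (24) also covers the single-exchange kernels, since each of their terms is a pair $(\mathbf k,\mathbf k')=(a_1\boldsymbol\kappa,a_2\boldsymbol\kappa)$. The three terms have weights $\eta,\eta,1-\eta$. The values of $(a_1,a_2)$ are $(0,\alpha),(\alpha,1),(0,1)$ for Eq. (5), and $(-\alpha,0),(0,\bar\alpha),(-\alpha,\bar\alpha)$ for Refs. [3,4]. All three kernels agree at order $Q_s^2$. At the next order they give the following coefficients in the bracket of Eq. (25).

| Kernel | $Q_s^4/m^6$ at $p=0$ | $Q_s^4/p^6$ at $p\gg m$ |
|---|---|---|
| Refs. [3,4] | $-13/35$ | $13/21$ |
| Single exchange, Eq. (5) | $-263/840$ | $407/420$ |
| All orders, Eq. (12) | $-1201/1680$ | $1139/672$ |

The first power correction exceeds that of Refs. [3,4] by a factor of 1.9 at $p=0$ and by a factor of 2.7 at large $p$.

The difference grows without bound in deep saturation. We have

$$
\mathbb E\,|\Psi(\mathbf p-\mathbf k)|^2\le\int_0^\infty dt\,\frac{e^{-tm^2}}{1+tQ_s^2}\le\frac{1}{Q_s^2}\ln\Big(1+\frac{Q_s^2}{m^2}\Big),
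$$

and the same bound holds for $\mathbf k'$ with $Q_s^2\to\beta Q_s^2$. Hence $F=O(Q_s^{-2}\ln Q_s^2)$ at fixed $\alpha$ and $p$. With the same GBW TMD, Eq. (5) tends to the constant $|\Psi(\mathbf p)|^2$, and the kernel of Refs. [3,4] tends to $\tfrac94|\Psi(\mathbf p)|^2$. The kernel $K_{\rm G}$ thus contains the low-momentum depletion seen numerically in Ref. [10].

The table also shows that the dependence of the kernel on $\gamma$ cannot be removed. Take $\gamma=1-e^{-Q_s^2r^2/4}$ and an area $\sigma_0/2T$, and let $T\to0$. In this limit the dipole cross section is exactly that of the GBW model, but by Eq. (21) the spectrum is given by Eq. (5). Two targets with the same TMD then give the second and third rows of the table. Our results are therefore consistent with Refs. [8–10]. No single kernel describes all targets, but one kernel describes all thickness profiles built from the same elementary cross section.

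## IV. Summary

We have shown that the heavy quark spectrum, summed to all orders in multiple scattering at finite $N_c$, is a linear convolution of the dipole TMD with a kernel independent of the target profile. For a quadratic elementary cross section the kernel is given in closed form by Eqs. (12)–(15). It replaces the single-exchange kernel in the $D$-meson calculation of Ref. [4], and it extends the analytic spectrum of that work from first order in $Q_s^2$ to all orders. Hard scatterings are included by the convergent series (21).

The results hold at leading order in the eikonal approximation, for a dilute projectile and a Gaussian target. Small-$x$ evolution performed separately at each impact parameter generally changes the shape of $\gamma$ across the target, and Result 1 does not cover that case. The Weizsäcker–Williams model and the MPM model with a running exponent are not superpositions of Gaussians, so Eq. (22) does not apply to them. We have made no numerical comparison with data. The natural next step is a joint fit of DIS and $D$-meson spectra using Eq. (22).

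## References

[1] S. Catani, M. Ciafaloni and F. Hautmann, Nucl. Phys. B 366, 135 (1991); J. C. Collins and R. K. Ellis, Nucl. Phys. B 360, 3 (1991).

[2] N. N. Nikolaev, G. Piller and B. G. Zakharov, Z. Phys. A 354, 99 (1996).

[3] V. P. Goncalves, B. Kopeliovich, J. Nemchik, R. Pasechnik and I. Potashnikova, Phys. Rev. D 96, 014010 (2017), arXiv:1704.04699.

[4] G. Sampaio dos Santos, G. Gil da Silveira and M. V. T. Machado, arXiv:2108.01562.

[5] K. Golec-Biernat and M. Wüsthoff, Phys. Rev. D 59, 014017 (1998).

[6] L. S. Moriggi, G. M. Peccini and M. V. T. Machado, Phys. Rev. D 102, 034016 (2020).

[7] K. Tuchin, Phys. Lett. B 593, 66 (2004).

[8] J.-P. Blaizot, F. Gelis and R. Venugopalan, Nucl. Phys. A 743, 57 (2004).

[9] N. N. Nikolaev and W. Schäfer, Phys. Rev. D 71, 014023 (2005), hep-ph/0411365.

[10] H. Fujii, F. Gelis and R. Venugopalan, Phys. Rev. Lett. 95, 162002 (2005), hep-ph/0504047.

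[11] H. Fujii and K. Watanabe, arXiv:1308.1258.

[12] B. Ducloué, T. Lappi and H. Mäntysaari, arXiv:1612.04585.

[13] M. V. Garzelli, A. J. Rubesh Rajan and P. Taels, arXiv:2612.49206.

[14] L. Wang, arXiv:2611.39416.

[15] B. Z. Kopeliovich, A. V. Tarasov and A. Schäfer, Phys. Rev. C 59, 1609 (1999).

[16] L. McLerran and R. Venugopalan, Phys. Rev. D 49, 2233 (1994).

[17] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions: Theory and Applications* (De Gruyter, 2012).

[18] G. Molière, Z. Naturforsch. A 3, 78 (1948); Y. Mehtar-Tani, JHEP 07 (2019) 057.

[19] G. Wilk and Z. Włodarczyk, Phys. Rev. Lett. 84, 2770 (2000).
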